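# Exact Steady States and Exact Determination of Interaction Potentials in Car-Following Traffic with Inertia

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vehicle interactions are often inferred by fitting the clearance distribution of an equilibrium gas to traffic data. For vehicles that have inertia and react only to the car ahead, this procedure is an approximation. We develop an exact one. We characterize all forwardly directed car-following laws with additive white noise whose steady state has nearest-neighbour (Markov) form. They correspond to solutions of one linear partial differential equation, and the whole acceleration law, including its velocity dependence, follows from the joint density of a clearance and the two adjacent speeds. For jointly Gaussian speeds we find all solutions. They contain an arbitrary nonlinear potential and have an explicit stationary density on every ring. We also realize the clearance distribution of the repulsive traffic gas, together with any smooth positive speed density on a bounded range, as the exact steady state of a continuum of collision-free laws. The two separate histograms therefore cannot determine the force, while the joint density does.

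**Keywords:** freeway traffic, interaction potential, optimal velocity model, exact steady state, clearance distribution, velocity distribution, intertwining

## 1 Introduction

Freeway traffic is among the best studied driven many-particle systems, and much of its microscopic theory rests on Langevin equations. A standard example is the optimal velocity model [1] with noise. For a vehicle $i$ of unit mass, with speed $v_i$ and clearance $s_i$ to the vehicle $i+1$ ahead, it reads

$$\frac{dv_i}{dt}=\frac{v_0-v_i}{\tau}+U'(s_i)+\xi_i(t).\tag{1}$$

Here $\xi_i$ is white noise, a decreasing potential $U$ describes repulsion, and $W(s)=v_0+\tau U'(s)$ is the optimal velocity. Krbalek and Helbing [2] proposed to measure $U$ by comparing data with an equilibrium gas. In that gas all speeds and clearances are independent, the speeds are Gaussian, and the clearances have the density

$$P(s)=A\,e^{-\beta U(s)-Bs}.\tag{2}$$

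For $U\propto s^{-\alpha}$ they found $\alpha\approx4$ in free and $\alpha\approx1$ in congested traffic (see also [3]). They had to exclude stop-and-go traffic, and they left velocity-dependent forces and forces with turning points to future work.

The link between Eqs. (1) and (2) was argued for in [4] and refined by Treiber and Helbing [5]. They found that one-sided forces enter Eq. (2) with half their weight, and that the approximation holds only far from the instability threshold. Exact steady states are known in neighbouring cases. Without inertia, one-sided interactions have product measures [6,7]. With inertia, symmetric forces give the Gibbs state and linear forces give Gaussian states (see, e.g., [8]). To our knowledge, no exact steady state has been available for a Langevin car-following model that combines inertia, one-sidedness and a nonlinear potential. On the side of inference, Schwank and Drton [9] recently showed that a stationary density identifies the drift of a diffusion if its dependency graph is acyclic, or has no 2-cycles and the density meets a convexity condition. Such theorems do not tell us what the steady state is.

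Here we determine exactly when a nearest-neighbour steady state exists and how the force is read from it (Section 2). We solve the Gaussian case completely (Section 3) and show that Eq. (2) is an exact clearance distribution for many different forces (Section 4). Section 5 gives the resulting evaluation rules. The work is analytical, and no data are analyzed.

## 2 Methodological Approach

We admit every acceleration law $a$ that depends on the clearance, the vehicle's own speed and the speed of the leader:

$$ds_i=(v_{i+1}-v_i)\,dt,\qquad dv_i=a_i\,dt+\sqrt{2D}\,d\mathcal W_i,\qquad a_i=a(s_i,v_i,v_{i+1}).\tag{3}$$

The $\mathcal W_i$ are independent Wiener processes, and the generator is

$$\mathcal L=\sum_i\big[(v_{i+1}-v_i)\partial_{s_i}+a_i\partial_{v_i}+D\partial_{v_i}^2\big].$$

A distribution on the infinite road is called *steady* if it solves the stationary Fokker–Planck equation. This means $\langle\mathcal LF\rangle=0$ for all smooth functions $F$ of finitely many coordinates that are bounded together with their derivatives.

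We write $(s,v,w)$ for $(s_i,v_i,v_{i+1})$. Let $p=g(v)g(w)\,k(s,v,w)$ be a probability density whose two speed marginals both equal $g>0$. The associated *Markov state* gives $n+1$ consecutive vehicles the density

$$\mathcal P_n=\prod_{i=1}^{n+1}g(v_i)\prod_{i=1}^{n}k_i,\qquad k_i=k(s_i,v_i,v_{i+1}).\tag{4}$$

The gas of Ref. [2] is the special case $k=P(s)$. We call the state *regular* if $g$ and $k$ are $C^2$, $a$ is continuous where $k>0$, and $\langle|a|+|v|\rangle<\infty$. The moment condition allows us to use compactly supported $F$. Finally, let $\mathcal A_v=D\,g(v)^{-1}\partial_v\,g(v)\,\partial_v$.

**Result 1.** *A regular Markov state is steady if and only if*

$$(w-v)\,\partial_sk=(\mathcal A_w-\mathcal A_v)\,k\tag{5}$$

*and, wherever $k>0$,*

$$a=D\frac{g'(v)}{g(v)}+2D\,\partial_v\ln k=D\,\partial_v\ln\frac{p(s,v,w)^2}{g(v)}.\tag{6}$$

*In this case, on every ring with $N\ge2$ vehicles and any total clearance $L$, the stationary Fokker–Planck equation is solved by*

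$$\mathcal P\propto\delta\Big(L-\sum_is_i\Big)\prod_{i=1}^Ng(v_i)\,k_i.\tag{7}$$

For one pair of vehicles, Eqs. (5) and (6) are the link equation and the drift of the intertwining construction of Budway, Pal and Shkolnikov [10], which goes back to Diaconis and Fill [11]. Sufficiency along a chain is thus an instance of their idea. Their converse presupposes an intertwining of the dynamics, whereas we derive necessity from the equal-time statistics alone. The proof has three steps.

*Reduction to platoons.* Let $\bar a(v)=\langle a_i\,|\,v_i=v\rangle$. Suppose $F$ depends on the variables in Eq. (4). By the Markov property we may replace $a_{n+1}$ by $\bar a(v_{n+1})$ in $\langle\mathcal LF\rangle$.

If the state is steady, test functions of one speed show that $\bar ag-Dg'$ is constant. The constant is zero, since $\bar ag$ is integrable and $g$ would otherwise become negative. Hence $\bar a=Dg'/g$. Equation (6) implies the same relation, because $\iint k\,g(w)\,ds\,dw=1$. For both directions of the proof it therefore suffices to study the *platoon* of $n$ followers behind a leader with acceleration $Dg'/g$. We call its generator $\mathcal L_n$.

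*A telescoping identity.* Subscripts $s,v,w$ denote derivatives. Define

$$x=\frac{k_v}{k},\qquad y=\frac{k_w}{k},\qquad b=a-D\frac{g'}{g}-2Dx,\qquad R=(\mathcal A_w-\mathcal A_v)k-(w-v)k_s,$$

and set $x_{n+1}=y_0=0$. Since $\partial_{v_i}\ln\mathcal P_n=(g'/g)(v_i)+x_i+y_{i-1}$, one integration by parts gives

$$\langle\mathcal L_nF\rangle=\sum_{i=1}^n\big\langle(v_{i+1}-v_i)F_{s_i}+Dx_iF_{v_i}-Dy_iF_{v_{i+1}}+b_iF_{v_i}\big\rangle .$$

For a single pair and a test function $G$ we have

$$\int\big[(w-v)kG_s+Dk_vG_v-Dk_wG_w\big]g(v)g(w)=\int R\,G\,g(v)g(w).\tag{8}$$

Apply this to pair $i$ with $G=F\prod_{j\ne i}k_j$. Derivatives that fall on the neighbouring factors produce $D\langle F(x_iy_{i-1}-x_{i+1}y_i)\rangle$, and these terms cancel in the sum over $i$. Therefore

$$\langle\mathcal L_nF\rangle=\sum_{i=1}^n\big\langle F\,R_i/k_i+b_iF_{v_i}\big\rangle ,\tag{9}$$

where division by $k_i$ means that this factor is omitted from the density. So $R=b=0$ is sufficient.

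With cyclic indices the same cancellation occurs on a ring. There $\sum_i s_i$ is conserved, so we may multiply $F$ by any function of this sum. This proves the claim about Eq. (7) for almost all $L$, and by continuity for all $L$.

The sufficiency argument uses only that $k$ is locally Lipschitz and that the left side of Eq. (8) vanishes. In this form it also covers speeds reflected at the ends of an interval, with Neumann conditions on $F$.

*Necessity.* For $n=1$, stationarity and Eq. (9) give

$$\int(RG+bkG_v)\,g(v)g(w)=0$$

for all test functions $G$. Insert this into Eq. (9) for $n=2$, with $G=Fk_2$ for the first pair and $G=Fk_1$ for the second. Only one term survives, and $\langle Fy_1b_2\rangle=0$. Hence

$$k_w(s',v',v)\;b(s,v,w)\,k(s,v,w)=0\qquad\text{for all }s',v',s,v,w.$$

Suppose that $b\neq0$ at a point with $k>0$. Then $k_w(\cdot,\cdot,w)$ vanishes identically for all $w$ in an open interval $I$. The conditional law $\nu$ of $(s,v)$ is then the same for all $w\in I$.

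Take $F=\phi(s)\chi(w)$ with $\chi$ supported in $I$. Because $\int g\,\mathcal A\chi=0$, stationarity gives $w\,\nu(\phi')=\nu(v\phi')$ on $I$. Thus $\nu(\phi')=0$ for every test function $\phi$, which makes the clearance uniformly distributed on the whole line. This is impossible. Hence $b=0$, and then $R=0$. ∎

It is convenient to put $\psi=\sqrt{g(v)g(w)}\,k$ and $\Phi=D(\sqrt g)''/\sqrt g$. Equations (5) and (6) then become

$$(w-v)\psi_s=D(\psi_{ww}-\psi_{vv})-[\Phi(w)-\Phi(v)]\,\psi,\qquad a=2D\,\partial_v\ln\psi.\tag{10}$$

Two consequences show why the picture of Ref. [2] must be modified.

**Result 2.** *(a) No law (3) has a regular steady state with independent speeds and clearances. (b) If the model (1) with smooth $U$ has a regular Markov steady state, then $W'$ has the same value, smaller than $1/(2\tau)$, at all clearances that occur.*

For (a), insert $k=P(s)$ into Eq. (5). This gives $P'=0$, which cannot be normalized.

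For (b), consider a point $(s,w)$ where $\psi$ does not vanish identically in $v$. Near this point the second equation in (10) gives, for all $v$,

$$\ln\psi=-\frac{[v-W(s)]^2}{4D\tau}+\chi(s,w).$$

The first equation then makes $\Phi(v)$ a polynomial of degree at most two, whose $v^2$ coefficient is $[1-2\tau W'(s)]/(4D\tau^2)$. Since $\Phi$ does not depend on $s$, neither does $W'$. The coefficient must be positive. Otherwise $\Phi$ is constant or tends to $-\infty$ on one side, and $Du''=\Phi u$ has no positive square-integrable solution $u=\sqrt g$. ∎

## 3 Forwardly directed gas with Gaussian speeds and arbitrary potential

The obstruction disappears if the force acts on the clearance minus a safety distance. For $\tau,T>0$ consider

$$a=\frac{v_0-v}{\tau}+\lambda(w-v)+U'(z),\qquad z=s-T\,\frac{v+w}{2},\qquad\lambda=\frac1T-\frac1{2\tau}.\tag{11}$$

This is a full velocity difference model [12] with a time gap $T$. For $T=2\tau$ it is Eq. (1) with the single change $s\to s-\tau(v+w)$.

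Let $U$ be smooth on $\mathbb R$ or on $z>0$. Choose $B$ such that

$$Q(z)=A\,e^{-U(z)/(DT)-Bz},\tag{12}$$

extended by zero, is a bounded $C^2$ probability density with $\langle U'^2\rangle<\infty$. In the half-line case we also require $\langle z^{-2}\rangle<\infty$. All repulsive power laws $U\propto z^{-\alpha}$ qualify for every $B>0$, and no convexity is needed. Define

$$r=\sqrt{\frac{T}{2\tau}},\qquad c=\frac{1-r}{1+r},\qquad\theta=D\tau r,\qquad V=v_0-BDT\tau.\tag{13}$$

**Result 3.** *(a) The law (11) has a steady state in which the speeds are Gaussian with mean $V$ and covariances $\theta c^{|i-j|}$. The $z_i$ have the density $Q$ and are independent of each other and of all speeds. On every ring with $N\ge2$, the unique stationary distribution is*

$$\mathcal P\propto\delta\Big(L-\sum_is_i\Big)\exp\Big\{-\frac1D\sum_i\Big[\frac{(v_{i+1}-v_i)^2}{4T}+\frac{(v_i+v_{i+1}-2v_0)^2}{8\tau}+\frac{U(z_i)}{T}\Big]\Big\}.\tag{14}$$

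*(b) Conversely, suppose a law (3) has a regular Markov steady state in which two consecutive speeds are jointly Gaussian. Then it has the form (11) wherever $p>0$.*

To prove (a), let $g$ be the Gaussian with mean $V$ and variance $\theta$. Put $X=(v+w)/2-V$ and $Y=w-v$, and take

$$\psi\propto\exp\Big(-\frac{X^2}{2D\tau}-\frac{Y^2}{4DT}\Big)\,Q\big(s-TX-TV\big).\tag{15}$$

We have $\partial_w^2-\partial_v^2=2\partial_X\partial_Y$, and also

$$\psi_Y=-\frac{Y}{2DT}\,\psi,\qquad\psi_X=-\frac{X}{D\tau}\,\psi-T\psi_s.$$

It follows that

$$D(\psi_{ww}-\psi_{vv})=Y\psi_s+\frac{XY}{DT\tau}\,\psi .$$

On the other hand, $\Phi(w)-\Phi(v)=DXY/(2\theta^2)=XY/(DT\tau)$. So the first equation in (10) holds for every $Q$. The second gives $a=Y/T-X/\tau-DT\,Q'/Q$, which is Eq. (11).

Under $p=\sqrt{g(v)g(w)}\,\psi$, the variables $X$, $Y$ and $z$ are independent. The first two are centred Gaussians with variances $\theta(1+c)/2$ and $2\theta(1-c)$. Both speeds therefore have the density $g$, and their correlation is $c$. Result 1 now gives the steady state. Equation (7) becomes Eq. (14) because $\sum_iz_i=L-T\sum_iv_i$ on the ring. Existence of the stationary motion and uniqueness are shown in the Appendix.

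To prove (b), shift the speeds so that their mean is zero. Their variance $\theta$ and correlation $c$ define $\tau$ and $T$ through Eq. (13). By Eq. (5), the transform $\hat k=\int e^{-\mathrm i\omega s}k\,ds$ satisfies, in the sense of distributions,

$$(\mathcal A_w-\mathrm i\omega w)\hat k=(\mathcal A_v-\mathrm i\omega v)\hat k .$$

Let $\zeta=-\mathrm i\omega\theta/D$. Then

$$e^{-\zeta v}(\mathcal A_v-\mathrm i\omega v)\,e^{\zeta v}=D\partial_v^2-\frac D\theta(v-2\theta\zeta)\,\partial_v+D\zeta^2 .$$

This operator has a monic polynomial eigenfunction $h_j$ of each degree $j$. Define

$$u_j(v)=e^{-\zeta v}\!\int\hat k\,e^{\zeta w}h_j(w)\,g(w)\,dw=\big\langle e^{-\mathrm i\omega s+\zeta(w-v)}h_j(w)\,\big|\,v\big\rangle .$$

The operator $\mathcal A_w-\mathrm i\omega w$ is symmetric with respect to $g$, and $w$ has Gaussian tails given $v$. So $u_j$ solves the same differential equation as $h_j$, and it grows at most polynomially. The Wronskian of $u_j$ and $h_j$ is then a tempered distribution. It is also a multiple of $e^{v^2/(2\theta)-2\zeta v}$, and so it vanishes. Hence $u_j=\gamma_jh_j$ with constants $\gamma_j(\omega)$.

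Now let $v\to\infty$, a device known from the work of Sarmanov and Bratoeva [13]. Given $v$, the speed $w$ is Gaussian with mean $cv$ and fixed variance. Thus $h_j(w)/v^j\to c^j$ in mean. The exponential factor in $u_j$ has modulus one and conditional mean $\gamma_0$. Dividing $u_j=\gamma_jh_j$ by $v^j$ therefore yields

$$\gamma_j=c^j\gamma_0.$$

The same relation holds for the solution $k^*$ given by Eq. (15) with a Gaussian $Q$. Its coefficient $\gamma_0^*$ is a Gaussian characteristic function and is not zero. For almost every $v$, the function

$$\big[\hat k-(\gamma_0/\gamma_0^*)\,\hat k^*\big]\,e^{\zeta w}g(w)$$

has Gaussian tails in $w$ and all its moments vanish, so it is zero. Consequently the characteristic function of $z$, conditional on $(v,w)$, does not depend on $(v,w)$. Thus $\psi$ has the form (15) for some density $Q$, and Eq. (10) gives Eq. (11) with $U=-DT\ln Q$ and $v_0=V$. ∎

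The family (11) contains every strictly string-stable linear law. Indeed, let $a=a_0+a_ss+a_vv+a_ww$ with $a_s>0>a_v$, and put

$$T=\frac{2}{a_w-a_v},\qquad\frac1\tau=-a_v-a_w-a_sT,\qquad U''=a_s.$$

Then $\tau>0$ follows from the stability condition $a_v^2-a_w^2>2a_s$, however close the law is to the threshold. For the harmonic version of Eq. (1) with relaxation time $\tau_1$, we obtain $\theta=D\tau_1/\sqrt{1-2\tau_1W'}$. This is the enhancement factor observed numerically in [5].

## 4 Collision-free gas with prescribed clearance distribution

Gaussian speeds can be negative, and vehicles may then overlap. We now reflect the speeds at the ends of an interval $J=[v_-,v_+]$ with $v_->0$. This lets us recover Eq. (2) exactly.

**Result 4.** *Let $g$ be any smooth positive density on $J$. Let $P$ be a density of the form (2) with $\beta,B>0$ and $U'<0$, such that $e^{-\beta U}$, extended by zero to $s\le0$, is $C^2$. For every $D>0$ and every $\eta\ge Bv_+$ there is a law (3) with a Markov steady state whose clearance density is exactly $P$ and whose speed density is exactly $g$. On each ring, Eq. (7) is its unique stationary distribution, and the stationary motion is free of collisions. Different $\eta$ give different laws.*

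This covers all exponents $\alpha>0$. The density $g$ may be a truncated Gaussian, or bimodal as in stop-and-go traffic. The construction separates the two vehicles by a random time lag of mean $1/\eta$ and a random distance, in the spirit of Newell's rule [14].

*The kernel.* Consider the regular Sturm–Liouville problem

$$(\eta-\mathcal A_v)\,e_j=\mu_j\,v\,e_j,\qquad e_j'(v_\pm)=0,\qquad\int_J e_je_l\,v\,g\,dv=\delta_{jl}.$$

The Rayleigh quotient gives $\mu_j\ge\eta/v_+\ge B$. The standard asymptotics are $\mu_j\asymp j^2$, $e_j=O(1)$ and $e_j'=O(j)$. The heat kernel

$$K_u(v,w)=\sum_je^{-\mu_ju}e_j(v)e_j(w)$$

is positive. Its integral $\Gamma=\int_0^\infty K_u\,du$ is the Green function of $\eta-\mathcal A$ with respect to $g\,dw$. It is Lipschitz and satisfies $\eta\int\Gamma\,g\,dw=1$.

Let $q$ be a $C^1$ probability density that is zero for $s\le0$ and positive for $s>0$. Set

$$k=\eta\int_0^sq(s-u)K_u(v,w)\,du=\eta\sum_jq_j(s)\,e_j(v)e_j(w).\tag{16}$$

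Here $q_j'+\mu_jq_j=q$, and $q_j'=O(1/\mu_j)$ locally uniformly. So $k$ equals $\eta q\Gamma$ plus a series whose speed derivatives converge uniformly, and $k_s$ is locally bounded. Hence $k$ is locally Lipschitz. It is positive for $s>0$ and is $O(s)$ as $s\to0$. Both speed marginals equal $g$, because $\int k\,ds=\eta\Gamma$.

To verify Eq. (5), insert factors $e^{-\varepsilon\mu_j}$ in the series. The resulting kernel is smooth in the speeds and obeys Neumann conditions. Since

$$(\mathcal A_w-\mathcal A_v)\,e_j(v)e_j(w)=-\mu_j(w-v)\,e_j(v)e_j(w),$$

its residual is $R=-\eta\,q(s)(w-v)K_\varepsilon(v,w)$. As $\varepsilon\to0$, $K_\varepsilon$ concentrates on the diagonal, so $R\to0$ in $L^1$. The kernels converge to $k$ locally in $H^1$. Thus the left side of Eq. (8) vanishes for $k$.

We define $a$ by Eq. (6). It is locally bounded for $s>0$. It also satisfies $\langle|a|\rangle<\infty$, since $\|\partial_vK_u\|_{L^2}$ is $O(u^{-3/4})$ for small $u$ and decays exponentially for large $u$. By Section 2 the Markov state is steady.

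*The clearance distribution.* Integrating Eq. (16) against $g(v)g(w)$ gives the clearance density $q*m$, where

$$m(s)=\eta\sum_j\Big(\int_Je_j\,g\,dv\Big)^2e^{-\mu_js}\qquad(s\ge0).$$

This is a probability density, and Parseval's identity gives $m(0)=\eta\langle1/v\rangle<\infty$. It remains to solve $q*m=P$ with a nonnegative $q$.

Let a tilde denote multiplication by $e^{Bs}$, which respects convolutions. Since $\mu_j\ge B$, the function $\tilde m$ is nonincreasing. Hence $\tilde m(s)=m(0)\{1-\sigma([0,s])\}$ for a positive measure $\sigma$ of mass at most one with no atom at zero. Since the potential is repulsive, $\tilde P=Ae^{-\beta U}$ is increasing. Put

$$\tilde q=\frac1{m(0)}\sum_{l\ge0}\sigma^{*l}*\tilde P' .$$

The renewal measure $\sum_l\sigma^{*l}$ is locally finite. So $\tilde q$ is $C^1$, zero for $s\le0$ and positive for $s>0$. The sum telescopes in

$$(\tilde q*\tilde m)(s)=\int_0^s\tilde P'(u)\,du=\tilde P(s).$$

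Thus $q*m=P$, and integration gives $\int q=1$.

Absence of collisions and uniqueness are shown in the Appendix. Finally, the joint speed density $\eta\,\Gamma(v,w)g(v)g(w)$ changes with $\eta$. As the platoon has only one stationary distribution, the law $a$ changes as well. ∎

## 5 Consequences for data analysis

By Result 4, even a perfect fit of Eq. (2) and of the speed histogram does not determine the force. What is needed is the joint density $p(s,v,w)$, taken per vehicle at a fixed time.

For a regular Markov steady state, this density also fixes the noise strength, because $D$ multiplies only the right side of Eq. (5). If $s$, $v$ and $g'/g$ have finite variances, the test function $F=sw$ gives

$$D=-\frac{\langle(w-v)^2\rangle}{2\,\langle s\,g'(w)/g(w)\rangle}.\tag{17}$$

Equations (6) and (17) then determine the whole acceleration law. They need no fit parameter, no assumed functional form and no time series.

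For jointly Gaussian speeds the evaluation is explicit. Measure $V$, $\theta$, $c$ and $\operatorname{Cov}(s,v)$, and put $r=(1-c)/(1+c)$. Result 3 gives

$$T=\frac{2\operatorname{Cov}(s,v)}{\theta(1+c)},\qquad\tau=\frac{T}{2r^2},\qquad D=\frac{2\theta r}{T},\qquad U(z)=-2\theta r\,[\ln Q(z)+Bz]+\text{const}.\tag{18}$$

Here $Q$ is the measured density of $z=s-T(v+w)/2$. The constant $B$ only shifts a constant force between $U'$ and $v_0/\tau$, and for a decaying force it is fixed by $U'(\infty)=0$.

Equation (18) is the exact form of the inversion in Ref. [2]. The variable $s$ is replaced by $z$, and the temperature $\theta$ by $2\theta r$. For $c=0$ the temperature is $2\theta$, in agreement with the factor one half of [5]. The clearance density itself is $Q$ convolved with a Gaussian of mean $TV$ and variance $T^2\theta(1+c)/2$, so inverting it directly returns a shifted and smoothed potential. The assumptions can be tested on the same data. The speed correlations must decay as $c^{|i-j|}$, and $z$ must be independent of the speeds.

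For the original model (1) with a nonlinear force, Result 2 rules out Eq. (6). An exact determination is still possible by the elementary moment identity known as the Jeans equation [15]. In any steady state with $\langle v^2+|a|\rangle<\infty$, the test function $F=\phi(s)v$ gives $\langle\phi\,a\rangle=\langle\phi'\,v(v-w)\rangle$. With $P$ the actual clearance density and $\Theta(s)=\langle v(v-w)\,|\,s\rangle$, this says

$$U'(s)=\frac{\langle v\,|\,s\rangle-v_0}{\tau}-\frac1{P}\,\frac{d(P\Theta)}{ds}.\tag{19}$$

For given $\tau$ and $v_0$, this holds on rings of any size and needs no linear stability. Equation (2) is what remains when $\langle v\,|\,s\rangle$ and $\Theta$ are treated as constants.

## 6 Summary and Discussion

We have characterized the forwardly directed laws (3) with a nearest-neighbour steady state by the linear equation (5), and recovered each such law from its steady state by Eqs. (6) and (17). With jointly Gaussian speeds, the only such laws are those of Eq. (11). They are solved exactly for general potentials, including power laws and forces with turning points, at any ring size and any relaxation time. The clearance formula of Krbalek and Helbing is exact for suitable collision-free dynamics, but it does not single out the force.

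Several limits remain. The stationary distribution of Eq. (1) with a nonlinear force is still not known in closed form. The laws of Section 4 use reflecting speed limits, and their acceleration jumps at $v=w$. Whether real traffic is close to a Markov state is an empirical question. It also remains to be seen how the exponents $\alpha=4$ and $\alpha=1$ change when single-vehicle data are re-evaluated with Eq. (18) or Eq. (19).

## Appendix: Existence and uniqueness of the stationary motion

Let $\mathcal P$ be the ring or platoon distribution of Section 3 or 4, and let $\Omega$ be the set where its density is positive.

*Integrability.* In Section 3 the averages of $v_i^2$, $a_i^2$ and, in the half-line case, $z_i^{-2}$ are finite. For a platoon this follows from the assumptions on $Q$. On a ring, the constraint fixes the mean speed as a function of the $z_i$. Integrating out the remaining speeds leaves a density bounded by a multiple of $\prod_iQ(z_i)$, also after weighting with $v_i^2$. In Section 4 the averages of $|a_i|$ and $1/s_i$ are finite, the latter because $k=O(s)$.

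*Existence.* We use the superposition principle [16, Theorem 2.5]. It says that if a probability measure on $\mathbb R^d$ weakly solves the stationary Fokker–Planck equation, and the drift and diffusion coefficients are integrable against it, then the stochastic equation has a weak solution with this law at all times. Reflection reduces to this case by unfolding $J$ to a circle in the plane.

Apply Itô's formula to $\ln z_i$ in the half-line case of Section 3, and to $\ln s_i$ in Section 4. By the bounds above, the drift and the quadratic variation have finite expectations on finite time intervals. So these logarithms stay finite, and the motion never leaves $\Omega$. In Section 4 this excludes collisions.

*Uniqueness.* The drift is locally bounded in $\Omega$. By Girsanov's theorem, up to the exit from any compact subset of $\Omega$, the law of the motion is unique and equivalent to that of the free motion with $a=0$.

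Any two interior points of $\Omega$ are joined, for every sufficiently long duration, by a path in $\Omega$ with $\dot s_i=v_{i+1}-v_i$. To construct it, first bring all speeds quickly to a common value. This value is very negative in Section 3, which increases every $z_i$, and it is the midpoint of $J$ in Section 4. Then move the clearances slowly along a straight line, and finally set the target speeds quickly.

Away from reflections the free motion is Gaussian with a positive transition density, and its bridges stay close to such a path with positive probability. Hence every stationary distribution gives positive mass to every subset of $\Omega$ of positive volume. Two different stationary distributions would yield two mutually singular ones, namely the normalized positive and negative parts of their difference. This is impossible. ∎
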